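# König's Problem for the Complex Grothendieck Constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haagerup conjectured that $K_G^{\mathbb C}=1/c_*=1.4045759\ldots$, where $c_*$ is the value of the phase function $z/|z|$ for the alternating Hermite multiplier. We prove that the phase function is extremal for this multiplier in complex dimension one and in no higher dimension. This closes the two natural routes to the conjecture. The multiplier cannot give the conjectured lower bound, and one-variable rounding schemes stay a fixed distance from the conjectured upper bound. After damping, the phase function is extremal in every dimension, which gives a sharp Gaussian inequality at imaginary correlation. We do not decide the conjecture.

## 1. Introduction

Let $K_G^{\mathbb C}$ denote the best constant $K$ in the inequality
$$
\Big|\sum_{i,j}a_{ij}\langle x_i,y_j\rangle\Big|\le K\max_{|\varepsilon_i|=|\delta_j|=1}\Big|\sum_{i,j}a_{ij}\varepsilon_i\overline{\delta_j}\Big|,
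$$
where $(a_{ij})$ is a finite complex matrix and $x_i,y_j$ are unit vectors in a complex Hilbert space. Inner products are linear on the left.

Guo, Fang and Lu [GFL26] raised Davie's lower bound from $1.33807$ to $1.35584$. Heilman, Jones and Malavolta [HJM26] proved $1.4<K_G^{\mathbb C}<1.404898554746$, which also improves Haagerup's upper bound $1.40491$ [Haa87]. Haagerup's conjecture remains open [HJM26, Section 1.1]. It asserts that $K_G^{\mathbb C}=1/c_*$, where
$$
c_*=c(1),\qquad c(\tau)=\int_0^{\pi/2}\frac{\cos^2\theta}{\sqrt{1+\tau^2\sin^2\theta}}\,d\theta .
$$

Let $Q_\ell$ be the projection onto Hermite bidegree $(\ell+1,\ell)$ over $\mathbb C^n$, and put
$$
T_{n,\tau}=\sum_{\ell\ge0}(-\tau^2)^\ell Q_\ell,\qquad 0<\tau\le1 .
$$
The function $\omega=z_1/|z_1|$ satisfies $\langle T_{n,\tau}\omega,\omega\rangle=c(\tau)$. The complex form of König's problem asks whether $\omega$ attains the $L_\infty$-to-$L_1$ norm of $T_{n,1}$. A positive answer for all $n$ would give $K_G^{\mathbb C}\ge1/c_*$.

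**Theorem 1.1.**

1. For $0<\tau\le1$, we have $\|T_{1,\tau}\|_{\infty\to1}=c(\tau)$.
2. For $0<\tau\le3/5$ and every $n$, we have $\|T_{n,\tau}\|_{\infty\to1}=c(\tau)$.
3. For every $n\ge2$, we have $\|T_{n,1}\|_{\infty\to1}\ge\|T_{2,1}\|_{\infty\to1}>c_*$.

Part 1 also restricts upper-bound arguments. Let $\mathcal K_1$ be the best bound obtainable by mixing phase-equivariant roundings of one complex Gaussian variable, each with its own equivariant preprocessing. This class contains the schemes of [Haa87] and [HJM26]. Theorem 5.2 shows that
$$
\mathcal K_1>1/c_* .
$$

These results fall short of proving or refuting Haagerup's conjecture, and they do not improve the numerical bounds on $K_G^{\mathbb C}$.

*Related work.* König [Kön01] posed the real problem. Braverman, Makarychev, Makarychev and Naor [BMMN13] showed that half-spaces are extremal on the line but not in the plane. Our counterexample uses their idea of a Hermite perturbation whose gain first appears at fourth order. Cubic threshold perturbations are used for the real constant by Saha et al. [Sah26]. Part 2 uses the polarization and radial-weight method of [GFL26], with a weight for which the estimate is exact. It is an analogue at imaginary correlation of Borell's inequality [Bor85]. Section 5 uses Davie's operator as an auxiliary functional.

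*Proof strategy.* We take as weight the positive function $W$ defined by $T_{1,\tau}\omega=W\omega$. After weighting, the radial operator has eigenvalue one, and we show that every other eigenvalue has smaller modulus. This gives part 1. For $\tau\le3/5$, the same weight controls all components involving other coordinates, which gives part 2. For part 3 we move the singularity of $\omega$ by a cubic Hermite polynomial in a second coordinate. Heat equations reduce the fourth variation to two derivatives of Haagerup's function.

**The role of AI in this proof.** This note was produced by an AI system. No step relies on a computer calculation.

*Organization of the paper.* Section 2 computes the weight. Section 3 proves parts 1 and 2, and Section 4 proves part 3. Section 5 treats one-variable rounding.

## 2. Gaussian Hermite multipliers

### 2.1. The operator formulation

Let $d\gamma_n=\pi^{-n}e^{-|z|^2}dz$. For an operator $T$ on $L_2(\gamma_n)$, write
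$$
\|T\|_{\infty\to1}=\sup_{|f|,|g|\le1}|\langle Tf,g\rangle| .
$$
We denote the normalized complex Hermite polynomials by $h_{p,q}$, and the space of bidegree $(p,q)$ over $\mathbb C^n$ by $\mathcal H^{(n)}_{p,q}$.

A function is *equivariant* if $f(e^{i\theta}z)=e^{i\theta}f(z)$. The projection $\sum_\ell Q_\ell$ onto equivariant functions is an average of rotations with unimodular weights, so it contracts $L_\infty$. It therefore suffices to test $T_{n,\tau}$ on equivariant functions. The operator $T_{n,\tau}$ is self-adjoint and commutes with $U(n)$. Its $L_\infty$-to-$L_1$ norm is nondecreasing in $n$.

The vector-valued test of [GFL26, Proposition 2.1] applies unchanged and gives
$$
K_G^{\mathbb C}\ge1\big/\sup_n\|T_{n,\tau}\|_{\infty\to1}.
$$
No other test improves the numerator, because $\|T_{n,\tau}\|_{2\to2}=1$.

### 2.2. Radial Hermite functions

Put $d\nu=2re^{-r^2}dr$ and $a_k=(1/2)_k/k!$. For each $m\ge0$, the functions
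$$
e_{m,k}(r)=\sqrt{\frac{k!}{(k+m)!}}\;r^mL_k^{(m)}(r^2),\qquad k\ge0,
$$
form an orthonormal basis of $L_2(\nu)$. Up to sign, $e^{\pm im\theta}e_{m,k}(r)$ is a normalized Hermite polynomial of total degree $m+2k$. The Laguerre identities used below can be found in [Rai60, Chapter 12].

**Lemma 2.1.** For all $m,k\ge0$, we have $\int e_{m,k}(r)^2r^{-1}\,d\nu\le\sqrt\pi\,a_m$.

*Proof.* Insert the expansion $L_k^{(m)}=\sum_{j\le k}a_{k-j}L_j^{(m-1/2)}$. By orthogonality, the integral equals
$$
\frac{k!\,\Gamma(m+\frac12)}{(k+m)!}\sum_{j=0}^ka_{k-j}^2\frac{(m+\frac12)_j}{j!}.
$$
Since $a_{k-j}^2\le a_{k-j}$, Vandermonde's identity bounds the sum by $(m+1)_k/k!$. The resulting bound is $\Gamma(m+\frac12)/m!=\sqrt\pi a_m$. ∎

On functions $a(r)e^{i\theta}$, the operator $T_{1,\tau}$ acts on the profile $a$ by
$$
M_\tau=\sum_{k\ge0}(-\tau^2)^k\,e_{1,k}\otimes e_{1,k}.
$$
For $\tau<1$, the Hille–Hardy formula gives its kernel with respect to $\nu$:
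$$
M_\tau(r,s)=\frac1{\tau(1+\tau^2)}\exp\Big(\frac{\tau^2(r^2+s^2)}{1+\tau^2}\Big)\,J_1\Big(\frac{2\tau rs}{1+\tau^2}\Big).\tag{2.1}
$$
As $\tau\uparrow1$, these kernels are dominated by a constant multiple of $e^{(r^2+s^2)/2}$. They therefore converge in $L_1(\nu\otimes\nu)$, and (2.1) also represents $M_1$ on bounded functions.

### 2.3. The weight

**Proposition 2.2.** For $0<\tau\le1$, we have $M_\tau1=W$, where
$$
W(r)=\frac{2r}{\sqrt{\pi(1+\tau^2)}}\int_0^1\sqrt{1-v^2}\,\exp\Big(\frac{\tau^2r^2v^2}{1+\tau^2}\Big)dv.\tag{2.2}
$$
Moreover, $\int W\,d\nu=c(\tau)$. With $\beta=8/(\pi e)$,
$$
\int\frac{e_{m,k}^2}{W}\,d\nu\le2a_m\sqrt{1+\tau^2},\tag{2.3}
$$
$$
W(r)\ge\frac{\beta\sqrt\pi\,r}{2\sqrt{1+\tau^2}}\exp\Big(\frac{\tau^2r^2}{3(1+\tau^2)}\Big).\tag{2.4}
$$

*Proof.* The Laguerre integral $\int rL_k^{(1)}(r^2)\,d\nu=\frac{\sqrt\pi}2a_k$ and the Laguerre generating function give, for $\tau<1$,
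$$
M_\tau1=\frac{\sqrt\pi\,r}2\sum_{k\ge0}\frac{(1/2)_k}{(2)_k}L_k^{(1)}(r^2)(-\tau^2)^k
=\frac{\sqrt\pi\,r}{2\sqrt{1+\tau^2}}\;{}_1F_1\Big(\frac12;2;\frac{\tau^2r^2}{1+\tau^2}\Big).
$$
Euler's integral ${}_1F_1(\frac12;2;x)=\frac4\pi\int_0^1\sqrt{1-v^2}\,e^{xv^2}dv$ yields (2.2). The case $\tau=1$ follows because $M_\tau1\to M_11$ in $L_2(\nu)$.

Next,
$$
\int W\,d\nu=\frac\pi4\sum_{k\ge0}\frac{a_k^2}{k+1}(-\tau^2)^k,
$$
which is the binomial expansion of $c(\tau)$.

Replacing the exponential in (2.2) by one gives $W(r)\ge\sqrt\pi r/(2\sqrt{1+\tau^2})$. Thus (2.3) follows from Lemma 2.1. Finally, Jensen's inequality gives
$$
\int_0^1\sqrt{1-v^2}\,e^{xv^2}dv\ge\exp\Big(\frac x3+\frac12\int_0^1\log(1-v^2)\,dv\Big)=\frac2e\,e^{x/3},
$$
which proves (2.4). ∎

## 3. A sharp weighted $L_\infty$-to-$L_1$ estimate

### 3.1. The radial inequality

**Proposition 3.1.** Let $0<\tau\le1$. For bounded functions $a,b$ on $[0,\infty)$,
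$$
|\langle M_\tau a,b\rangle|^2\le\int W|a|^2d\nu\int W|b|^2d\nu .
$$
If $a$ and $b$ are nonzero, equality holds only when both are constant.

For $\tau$ near one, the proof needs a Bessel estimate.

**Lemma 3.2.** For $\lambda,b>0$,
$$
\int_0^\infty\!\!\int_0^\infty J_1(\lambda rs)^2e^{-b(r^2+s^2)}\,dr\,ds\le\frac{0.291\,\pi}{8b}.
$$

*Proof.* We use the formulas of Neumann and Bessel [Wat44],
$$
J_1(x)^2=\frac2\pi\int_0^{\pi/2}J_2(2x\cos\theta)\,d\theta,\qquad
J_2(x)=\frac2\pi\int_0^{\pi/2}\cos(x\sin\phi)\cos2\phi\,d\phi .
$$
By the first, it suffices to prove the bound with $J_2(\mu rs)$ in place of $J_1(\lambda rs)^2$, for every $\mu>0$. We have
$$
\int_0^\infty\!\!\int_0^\infty\cos(\mu rs)e^{-b(r^2+s^2)}dr\,ds=\frac{\pi}{2\sqrt{4b^2+\mu^2}}.
$$
The second formula therefore shows that the integral to be bounded equals $I(\mu/2b)/(2b)$, where
$$
I(y)=\int_0^{\pi/2}\frac{\cos2\phi}{\sqrt{1+y^2\sin^2\phi}}\,d\phi .
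$$

Put $\Psi(y)=\operatorname{arsinh}y-y/\sqrt{1+y^2}$, so that $\Psi'(y)=y^2(1+y^2)^{-3/2}$. Two integrations by parts give
$$
I(y)=\int_0^1\Psi'(yv)\sqrt{1-v^2}\,dv=\int_0^1\frac{\Psi(yv)}{y}\,\frac{v\,dv}{\sqrt{1-v^2}} .
$$
Hence $I(y)\le0.291\,\pi/4$ once we know that $\Psi(y)\le0.291y$ for all $y\ge0$.

The function $\Psi'$ increases on $[0,\sqrt2]$ and decreases afterwards. Also $\Psi'(2.8)>0.291>\Psi'(3)>0.284$. So $\Psi(y)-0.291y$ attains its maximum either at zero or in $(2.8,3)$. On that interval it is at most
$$
\Psi(3)-0.873+0.2\,(0.291-0.284),
$$
which is negative because $\Psi(3)<0.870$. ∎

*Proof of Proposition 3.1.* Let $B$ be the operator on $L_2(\nu)$ with the real symmetric kernel $M_\tau(r,s)/\sqrt{W(r)W(s)}$. We show that $B$ is compact and has at most one eigenvalue of modulus at least one, counted with multiplicity.

Suppose first that $\tau^2\le1/2$. Then
$$
B=\sum_{k\ge0}(-\tau^2)^k\frac{e_{1,k}}{\sqrt W}\otimes\frac{e_{1,k}}{\sqrt W},
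$$
and the series converges in trace norm by (2.3). Remove the term $k=0$, and separate the remaining terms by the parity of $k$. The remainder is a difference of two positive operators, each of norm at most
$$
\frac{\tau^2\sqrt{1+\tau^2}}{1-\tau^4}\le\sqrt{\frac23}.
$$
Thus $B$ differs from a rank-one operator by an operator of norm less than one, and the assertion follows.

Now suppose that $1/2\le\tau^2\le1$. Put
$$
b=\frac{1-2\tau^2/3}{1+\tau^2},\qquad\lambda=\frac{2\tau}{1+\tau^2}.
$$
Equations (2.1) and (2.4), followed by Lemma 3.2, give
$$
\|B\|_{\rm HS}^2\le\frac{16}{\pi\beta^2\tau^2(1+\tau^2)}\int_0^\infty\!\!\int_0^\infty J_1(\lambda rs)^2e^{-b(r^2+s^2)}dr\,ds
\le\frac{0.582}{\beta^2\tau^2(1-2\tau^2/3)} .
$$
In this range $\tau^2(1-2\tau^2/3)\ge1/3$. Since $\beta^2>0.877$, we get $\|B\|_{\rm HS}^2<2$, and the assertion follows again.

In both cases, Proposition 2.2 gives $B\sqrt W=\sqrt W$. Hence one is a simple eigenvalue, and all other eigenvalues have smaller modulus. The proposition now follows from the identity
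$$
\langle M_\tau a,b\rangle=\langle B(\sqrt Wa),\sqrt Wb\rangle .\qquad∎
$$

### 3.2. The remaining coordinates

Let $P$ be the orthogonal projection onto the span of $z_2,\dots,z_n$.

**Proposition 3.3.** If $\tau\le3/5$, then every bounded equivariant function $h$ on $\mathbb C^n$ satisfies
$$
|\langle(T_{n,\tau}-P)h,h\rangle|\le\int W(|z_1|)\,|h|^2\,d\gamma_n .
$$

*Proof.* Write $z=(re^{i\theta},z')$, and choose an orthonormal basis $(H_\sigma)$ in each space $\mathcal H^{(n-1)}_{p,q}$. Equivariance gives an expansion
$$
h=\sum_{p,q,\sigma}h_\sigma(r)\,e^{im\theta}H_\sigma(z'),\qquad m=1-p+q,
$$
with bounded profiles $h_\sigma$. Both quadratic forms in the statement are diagonal for this decomposition. We may therefore treat one profile at a time.

The function $e_{|m|,k}(r)e^{im\theta}H_\sigma$ lies in the range of $Q_\ell$, where $\ell=k+\max(p-1,q)$. For $(p,q)=(0,0)$, the operator on the profile is $M_\tau$, and Proposition 3.1 applies.

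For $(p,q)=(1,0)$, subtracting $P$ removes exactly the term $\ell=0$. For every other pair, $\ell\ge1$ automatically. Thus the form for any $(p,q)\ne(0,0)$ is
$$
\sum_{k:\ \ell\ge1}(-\tau^2)^\ell\,|\langle h_\sigma,e_{|m|,k}\rangle|^2 .
$$
Its modulus is at most the larger of its positive and negative parts. By Cauchy–Schwarz and (2.3), each part is at most
$$
\frac{2\tau^2\sqrt{1+\tau^2}}{1-\tau^4}\int W|h_\sigma|^2d\nu .
$$
The coefficient increases with $\tau$ and is less than $0.97$ at $\tau=3/5$. ∎

### 3.3. Proof of the sharp inequalities

*Proof of Theorem 1.1, parts 1 and 2.* The pair $(\omega,\omega)$ has value $\int W\,d\nu=c(\tau)$, so only the upper bounds are needed. Part 1 follows from Proposition 3.1.

For part 2, write $T=T_{n,\tau}$, and let $f,g$ be equivariant with $|f|,|g|\le1$. Adjust the phase of $g$ so that $\langle Tf,g\rangle\ge0$. Put $u=(f+g)/2$ and $w=(f-g)/2$. Then
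$$
|u|^2+|w|^2\le1,\qquad\langle Tf,g\rangle=\langle Tu,u\rangle-\langle Tw,w\rangle .
$$
After a unitary change of variables, $Q_0u$ is a multiple of $z_1$, so $Pu=0$. Since $P$ is positive, Proposition 3.3 gives
$$
\langle Tf,g\rangle\le\langle(T-P)u,u\rangle-\langle(T-P)w,w\rangle\le\int W(|z_1|)\big(|u|^2+|w|^2\big)d\gamma_n\le c(\tau).\qquad∎
$$

## 4. An explicit counterexample

### 4.1. The test functions

Write $\omega(v)=v/|v|$ and $h(v)=h_{2,1}(v)=v(|v|^2-2)/\sqrt2$. On $\mathbb C^2$, define
$$
f_\varepsilon=\omega\big(z_1+\varepsilon h(z_2)\big),\qquad g_\varepsilon=\omega\big(z_1-\varepsilon h(z_2)\big).
$$
These functions are equivariant, and they are unimodular almost everywhere.

**Proposition 4.1.** As $\varepsilon\to0$,
$$
\langle T_{2,1}f_\varepsilon,g_\varepsilon\rangle=c_*+C\varepsilon^4+O(\varepsilon^6),\qquad
C=4\int_0^{\pi/2}\frac{\cos^2\theta\,\cos2\theta}{(1+\sin^2\theta)^{3/2}}\,d\theta>0 .
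$$

### 4.2. Verification and consequences

*Proof.* For $\sigma,\sigma'>0$ and $u\in\mathbb C$ with $|\operatorname{Re}u|<\sqrt{\sigma\sigma'}$, put
$$
p_{\sigma,\sigma',u}(x,y)=\frac1{\pi^2(\sigma\sigma'-u^2)}\exp\Big(-\frac{\sigma'|x|^2+\sigma|y|^2-2u\operatorname{Re}(x\bar y)}{\sigma\sigma'-u^2}\Big).
$$
For real $u$, this is the density of a circular Gaussian pair with variances $\sigma,\sigma'$ and covariance $u$. Throughout the stated range, the covariance matrix has positive definite real part. Hence $p_{\sigma,\sigma',u}$ is a Schwartz function depending holomorphically on $u$.

Let $E_*$ denote integration against $p_{1,1,i}$, and let $N$ be the Hermite degree operator. Mehler's formula, continued to correlation $i$, gives
$$
E_*\big[F(x)\overline{G(y)}\big]=\langle i^NF,G\rangle\tag{4.1}
$$
for functions of polynomial growth. Its tensor square holds in two variables. On equivariant functions, $T_{n,1}=i^{-1}i^N$.

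Define
$$
\Phi(a,b)=i^{-1}\iint\omega(x+a)\,\overline{\omega(y+b)}\;p_{\sigma,\sigma',u}(x,y)\,dx\,dy .
$$
This function is smooth in $(a,b)$, and each of its derivatives is bounded. At $(\sigma,\sigma',u)=(1,1,i)$,
$$
\langle T_{2,1}f_\varepsilon,g_\varepsilon\rangle=E_*\,\Phi(\varepsilon\xi,\varepsilon\eta),\qquad\xi=h(x),\quad\eta=-h(y).\tag{4.2}
$$
We may insert the Taylor expansion of $\Phi$ in (4.2), because polynomials are integrable against $|p_{1,1,i}|$.

*The moments.* Invariance under simultaneous rotation removes every monomial with unequal numbers of conjugated and unconjugated factors. In particular, all odd orders vanish. Direct multiplication gives
$$
|h|^2=1+3h_{1,1}+5h_{2,2}+3h_{3,3},\qquad h^2=\sqrt8\,h_{2,0}+\sqrt{24}\,h_{3,1}+\sqrt{12}\,h_{4,2}.
$$
Thus $\int|h|^4d\gamma_1=44$. By (4.1), the required moments are as follows.

| Monomials | Value of $E_*$ |
|---|---|
| $\xi\bar\xi,\ \eta\bar\eta$ | $1$ |
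| $\xi\bar\eta,\ \bar\xi\eta$ | $-i^3=i$ |
| $\xi^2\bar\xi^2,\ \eta^2\bar\eta^2$ | $44$ |
| $\xi^2\bar\xi\bar\eta,\ \bar\xi^2\xi\eta,\ \eta^2\bar\eta\bar\xi,\ \bar\eta^2\eta\xi$ | $44i$ |
| $\xi\bar\xi\eta\bar\eta$ | $1-9+25-9=8$ |
| $\xi^2\bar\eta^2,\ \bar\xi^2\eta^2$ | $-8+24-12=4$ |

Put
$$
A=\partial_a\partial_{\bar a},\qquad A'=\partial_b\partial_{\bar b},\qquad D=\partial_a\partial_{\bar b}+\partial_{\bar a}\partial_b .
$$
The coefficient of $\varepsilon^2$ in (4.2) is $L\Phi(0,0)$, where $L=A+A'+iD$. The coefficient of $\varepsilon^4$ is obtained by applying to $\Phi$, at the origin, the operator
$$
\begin{aligned}
\tfrac14E_*\big[(\xi\partial_a+\eta\partial_b)^2(\bar\xi\partial_{\bar a}+\bar\eta\partial_{\bar b})^2\big]
&=11(A^2+A'^2)+22i(A+A')D+6AA'+D^2\\
&=11L^2+12D^2-16AA'.
\end{aligned}\tag{4.3}
$$

*The derivatives.* The Gaussian heat equations read
$$
A\Phi=\partial_\sigma\Phi,\qquad A'\Phi=\partial_{\sigma'}\Phi,\qquad D\Phi=\partial_u\Phi .
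$$
Haagerup's formula [Haa87, Lemma 3.2] states that two standard complex Gaussians with real covariance $u$ have phase correlation
$$
\varphi(u)=u\int_0^{\pi/2}\frac{\cos^2\theta}{\sqrt{1-u^2\sin^2\theta}}\,d\theta=\frac\pi4\sum_{k\ge0}\frac{a_k^2}{k+1}u^{2k+1}.\tag{4.4}
$$
By analytic continuation, at $u=it$ we have
$$
\Phi(0,0)=\chi\big(t/\sqrt{\sigma\sigma'}\big),\qquad\chi(t)=t\,c(t).
$$
This quantity is constant along $(\sigma,\sigma',u)=(1+s)(1,1,i)$. Hence $L\Phi(0,0)=L^2\Phi(0,0)=0$. Also
$$
D^2\Phi(0,0)=-\chi''(1),\qquad AA'\Phi(0,0)=\tfrac14\big(\chi'(1)+\chi''(1)\big).
$$
By (4.3), the fourth-order coefficient is $-16\chi''(1)-4\chi'(1)$.

The series (4.4) gives the differential equation $(1+t^2)(t^2\chi''+t\chi')=\chi$. Therefore $\chi''(1)=c_*/2-\chi'(1)$, and the coefficient equals $12\chi'(1)-8c_*$. Since
$$
\chi'(1)=\int_0^{\pi/2}\frac{\cos^2\theta}{(1+\sin^2\theta)^{3/2}}\,d\theta,
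$$
this is the stated constant $C$.

Finally, $\cos^2\theta\,(1+\sin^2\theta)^{-3/2}$ is strictly decreasing on $[0,\pi/2]$. Pairing $\theta$ with $\pi/2-\theta$ shows that $C>0$. ∎

*Proof of Theorem 1.1, part 3.* Take a small $\varepsilon\ne0$ in Proposition 4.1, and use monotonicity in $n$. ∎

For every $n\ge2$, the Grothendieck ratio of $T_{n,1}$ is therefore at most $1/\|T_{2,1}\|_{\infty\to1}<1/c_*$. By continuity, the same test functions show that part 2 of Theorem 1.1 fails for all $\tau$ sufficiently close to one.

## 5. A dual bound for one-variable rounding

### 5.1. The restricted optimum

Let $F,G$ be equivariant functions on $\mathbb C$ with $|F|,|G|\le1$. Let
$$
u(z)=\sum_{k\ge0}u_kz|z|^{2k},\qquad u_k\in\mathbb C,\qquad\sum_k|u_k|\le1 .
$$
Tensor powers transform unit vectors with inner product $z$ into unit vectors with inner product $u(z)$. Projecting these onto one complex Gaussian and applying $F$ and $G$ gives the correlation
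$$
H(z)=\sum_{k\ge0}\langle Q_kF,G\rangle\,u(z)|u(z)|^{2k}=\sum_{\ell\ge0}H_\ell\,z|z|^{2\ell},\qquad\sum_\ell|H_\ell|\le1 .
$$
We call such an $H$ an *elementary kernel*. If an average of elementary kernels equals $cz$ with $c>0$, then $K_G^{\mathbb C}\le1/c$; see [HJM26, Section 3].

**Definition 5.1.** Let $\mathcal K_1$ be the infimum of $1/c$ over all $c>0$ such that $cz$ is an average of elementary kernels with respect to a probability measure.

All three of $F$, $G$ and $u$ may vary in the mixture. A further common preprocessing is included, since the admissible functions $u$ are closed under composition.

**Theorem 5.2 (Dual bound).** We have $\mathcal K_1>1/c_*$.

### 5.2. The dual argument

Haagerup's upper bound is $1/c_H$, where $c_H$ and $x_H$ are determined by
$$
c_H=\varphi(x_H)=\frac\pi8(1+x_H).
$$
Numerically, $x_H=0.8125\ldots$ and $c_H=0.71178\ldots<c_*=0.71195\ldots$; see [Haa87] and [HJM26, Sections 1.1 and 2].

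The first three terms of (4.4) give $\varphi'(x_H)>1$. It follows that
$$
\varphi(x)\ge c_H+\varphi'(x_H)(x-x_H)\qquad(-1\le x\le1).\tag{5.1}
$$
Indeed, on $[0,1]$ this is convexity. On $[-1,0]$ we have $\varphi(x)\ge x$, while the right side is at most $x$, because it is nonpositive at zero and has slope greater than one.

Put $\rho=\pi/(8\varphi'(x_H))<1/2$, and define
$$
\Lambda(H)=\operatorname{Re}\sum_\ell(-1)^\ell H_\ell,\qquad\Lambda'(H)=\frac{\operatorname{Re}\big(H_0-\rho H(1)\big)}{1-\rho}.
$$
These functionals correspond to the alternating multiplier and to Davie's operator. Both take the value $c$ on $cz$, and $|\Lambda'|\le3$ on elementary kernels.

**Lemma 5.3.** Every elementary kernel satisfies $\Lambda(H)\le c_*$. If $\Lambda(H^{(j)})\to c_*$ along a sequence of elementary kernels, then $\limsup_j\Lambda'(H^{(j)})\le c_H$.

*Proof.* Multiplying $u$ by a unimodular constant and $F$ by its inverse leaves $H$ unchanged. We may therefore assume that $\tau=\sum_k(-1)^ku_k$ lies in $[0,1]$. Substitute $-1$ for $|z|^2$ in the absolutely convergent series for $H(z)/z$. If $\tau=0$, this gives $\Lambda(H)=0$. Otherwise, part 1 of Theorem 1.1 gives
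$$
\Lambda(H)=\tau\operatorname{Re}\langle T_{1,\tau}F,G\rangle\le\tau c(\tau)\le c_* .
$$
The last inequality holds because $\tau c(\tau)$ is strictly increasing.

Now suppose that $\Lambda(H^{(j)})\to c_*$. We pass to subsequences freely and suppress the index $j$. Strict monotonicity forces $\tau\to1$. By Cauchy–Schwarz,
$$
\sum_k\big|u_k-(-1)^k|u_k|\big|\le\Big(2\sum_k\big(|u_k|-(-1)^k\operatorname{Re}u_k\big)\Big)^{1/2}\le\sqrt{2(1-\tau)}\longrightarrow0 .
$$
We may thus assume that $u_0\to\alpha\ge0$ and $u(1)\to x\in[-1,1]$, with $x\ge2\alpha-1$.

Let $a,b$ be weak-$*$ limits of the radial profiles of $F,G$. The kernels (2.1) converge in $L_1(\nu\otimes\nu)$, so $\operatorname{Re}\langle M_1a,b\rangle=c_*$. The equality case of Proposition 3.1 shows that $a$ and $b$ are the same unimodular constant. Since the profiles have $L_2$ norm at most one, they converge strongly. Consequently,
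$$
\sum_k\big|\langle Q_kF,G\rangle-\langle Q_k\omega,\omega\rangle\big|\longrightarrow0,
$$
so $H_0\to\pi\alpha/4$ and $H(1)\to\varphi(x)$. By (5.1) and $x\ge2\alpha-1$,
$$
\rho\,\varphi(x)\ge\rho c_H+\frac\pi8(2\alpha-1-x_H)=\frac{\pi\alpha}4-(1-\rho)c_H .
$$
This is the required bound on $\Lambda'$. ∎

*Proof of Theorem 5.2.* Put $c'=(c_H+c_*)/2$. By Lemma 5.3, there is $\delta>0$ such that every elementary kernel with $\Lambda(H)>c_*-\delta$ has $\Lambda'(H)\le c'$. Since $\Lambda\le c_*$ and $\Lambda'\le3$, every elementary kernel satisfies
$$
\Lambda'(H)\le c'+\frac3\delta\big(c_*-\Lambda(H)\big).
$$
Averaging over a mixture equal to $cz$ gives
$$
c\le\frac{\delta c'+3c_*}{\delta+3}<c_* .
$$
The middle quantity does not depend on the mixture. ∎

### 5.3. What remains open

Theorem 5.2 bounds $\mathcal K_1$ from below; it gives no such bound for $K_G^{\mathbb C}$. Its proof does not extend to two variables, because Proposition 4.1 gives a kernel with $\Lambda(H)>c_*$. Refuting Haagerup's conjecture in this way would require keeping that gain while removing every nonlinear coefficient of the kernel. We have not done this.

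## References

[BMMN13] M. Braverman, K. Makarychev, Y. Makarychev and A. Naor, *The Grothendieck constant is strictly smaller than Krivine's bound*, Forum Math. Pi 1 (2013), e4.

[Bor85] C. Borell, *Geometric bounds on the Ornstein–Uhlenbeck velocity process*, Z. Wahrsch. Verw. Gebiete 70 (1985), 1–13.

[GFL26] S. Guo, E. X. Fang and J. Lu, *An improved lower bound for the complex Grothendieck constant*, arXiv:2609.07000.

[Haa87] U. Haagerup, *A new upper bound for the complex Grothendieck constant*, Israel J. Math. 60 (1987), 199–224.

[HJM26] S. Heilman, C. Jones and G. Malavolta, *Sharper bounds for the complex Grothendieck constant*, arXiv:2609.25462.

[Kön01] H. König, *On an extremal problem originating in questions of unconditional convergence*, in Recent Progress in Multivariate Approximation, Birkhäuser, 2001, 185–192.

[Rai60] E. D. Rainville, *Special Functions*, Macmillan, 1960.

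[Sah26] R. Saha, A. Li, A. Xue, S. Chaudhuri, A. Klivans, P. K. Kothari and R. Meka, *New lower and upper bounds for the Grothendieck constant*, arXiv:2608.11158.

[Wat44] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed., Cambridge University Press, 1944.
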